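\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.3in]{geometry}

\newcommand{\topic}[1]{\bigbreak\noindent\textbf{\boldmath #1}\par\nobreak\smallskip}
\newcommand{\term}[1]{\textbf{\textit{#1}}}

\newtheorem{theorem}{Theorem}
\renewcommand{\thetheorem}{\Alph{theorem}}
\newtheorem*{pontryagin}{Pontryagin's Theorem}
\newtheorem*{parity}{Parity Lemma}
\newtheorem{proposition}{Proposition}[section]
\numberwithin{equation}{section}

\newcommand{\bz}{\mathbb Z}
\newcommand{\br}{\mathbb R}
\newcommand{\bl}{\mathcal L}
\newcommand{\lk}{\operatorname{Lk}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\Maps}{\operatorname{Maps}}
\newcommand{\mx}{\mathsf x}
\newcommand{\my}{\mathsf y}
\newcommand{\mz}{\mathsf z}
\newcommand{\vx}{\mathbf x}
\newcommand{\vy}{\mathbf y}
\newcommand{\vn}{\mathbf n}
\newcommand{\va}{\mathbf a}
\newcommand{\vb}{\mathbf b}
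\newcommand{\vc}{\mathbf c}
\newcommand{\vv}{\mathbf v}
\newcommand{\zero}{\mathbf 0}

\begin{document}

\title[Pontryagin invariants and Milnor's triple linking number]
{Pontryagin invariants and Milnor's triple linking number: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
DeTurck, Gluck, Komendarczyk, Melvin, Shonkwiler and Vela-Vick attached a map
$T^3\to S^2$ to every three-component link in the $3$-sphere. They proved that
its degrees are the pairwise linking numbers, and that its Pontryagin invariant
is twice the triple linking number. We give a short proof of their theorem, for
arbitrary linking numbers and including the sign. Fixing two components yields a
homomorphism from the link group to a group of Heisenberg type, and putting the
image of the third longitude in normal form carries out the count by which
Milnor defined his invariant. A parity argument disposes of the two unknown
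constants, so that the Pontryagin invariant is never computed for any particular
link.
\end{abstract}

\maketitle
\parskip 4pt

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Two classical lists of invariants look almost the same. The first is
Milnor's~\cite{Milnor54}. Up to \term{link homotopy}, in which a component may
pass through itself but not through the others, a link $L=X\cup Y\cup Z$ in
$S^3$ is determined by
\[
p=\lk(Y,Z),\qquad q=\lk(Z,X),\qquad r=\lk(X,Y)
\]
and the \term{triple linking number} $\mu(L)$, an integer modulo $\gcd(p,q,r)$.
The second is Pontryagin's~\cite{Pontryagin}. Up to homotopy, a map
$f\colon T^3\to S^2$ is determined by three degrees $p$, $q$, $r$ and the
\term{Pontryagin invariant} $\nu(f)$, an integer modulo $2\gcd(p,q,r)$.

DeTurck, Gluck, Komendarczyk, Melvin, Shonkwiler and Vela-Vick~\cite{DGKMSV}
explained the resemblance by a construction that turns links into maps and $\mu$
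into $\nu/2$. Our purpose is to derive their result directly from the
definitions of the two invariants. We first recall the construction and state
the theorems, and then compare the argument with earlier ones.

\topic{The characteristic map}

Let $S^3$ be the unit quaternions and $S^2$ the imaginary unit quaternions. For
distinct $x,y,z\in S^3$, put
\[
F(x,y,z)\ =\ \im\big((y-z)\,\overline{(x-z)}\big).
\]
This vector is nonzero because a line meets $S^3$ in at most two points. If
$x(s)$, $y(t)$, $z(u)$ parametrize $X$, $Y$, $Z$, with
$s,t,u\in\br/2\pi\bz$, then the \term{characteristic map} of $L$ is
\[
g_L\colon T^3\longrightarrow S^2,\qquad
g_L(s,t,u)\ =\ \frac{F(x(s),y(t),z(u))}{|F(x(s),y(t),z(u))|}.
\]
In \cite{DGKMSV} the same point of $S^2$ is introduced as $e_2\bar e_1$, where
$(e_1,e_2)$ is a positive orthonormal basis of the oriented plane spanned by
$x-z$ and $y-z$. The two descriptions agree because $\im(e_2\bar e_1)$ is
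bilinear and alternating in $e_1$ and $e_2$.

\topic{Statement of results}

\begin{theorem}[\cite{DGKMSV}]\label{thm:A}
For every three-component link $L$ in $S^3$, the degrees of $g_L$ are the
pairwise linking numbers $p$, $q$, $r$ of $L$, and
\[
\nu(g_L)\ \equiv\ 2\mu(L)\pmod{2\gcd(p,q,r)}.
\]
\end{theorem}

Combined with the two classifications, this shows that $L\mapsto g_L$ is a
bijection from link homotopy classes onto homotopy classes of maps with even
$\nu$.

\noindent\textbf{Conventions.} (1) Links are smooth, ordered and oriented. The
frame $(i,j,k)$ at $1$ orients $S^3$, and $(\partial_s,\partial_t,\partial_u)$
orients $T^3$.

\noindent(2) The \term{degrees} of a map $T^3\to S^2$ are those of its
restrictions to the subtori with oriented coordinates $(t,u)$, $(u,s)$ and
$(s,t)$, in that order.

\noindent(3) Loops are multiplied from left to right, and a meridian links its
component $+1$ times.

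The idea of the proof is to hold $X$ and $Y$ still. Each point $z$ of their
complement then gives a map $T^2\to S^2$, so each loop in the complement gives a
loop of such maps. Loops of maps form a group with generators $a$, $b$, $c$, in
which $c$ is central, $ba=abc^2$, and $a^pb^qc^n$ has Pontryagin invariant $n$.
The meridians of $X$ and $Y$ go to $b$ and $a$, up to powers of $c$. Now $Z$ is
a word in these meridians, and $\mu$ is the signed number of interchanges needed
to sort that word. Each interchange contributes $c^{\pm2}$.

Sections~\ref{sec:milnor} and~\ref{sec:pontryagin} recall the two invariants and
establish the facts about $a$, $b$ and $c$. Section~\ref{sec:char} finds the
degrees of $g_L$ and shows that $\nu(g_L)$ is even, which makes the unknown
powers of $c$ harmless. The word is sorted in Section~\ref{sec:A}.

The integral formulas of \cite{DGKMSV} are consequences of Theorem~\ref{thm:A}.
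For completeness we include their derivation in Section~\ref{sec:B}, condensed
from that paper. Let $\omega$ be the round area form on $S^2$ with integral $1$,
let $\omega_L=g_L^*\omega$, and let $\vv_L$ be the vector field on $T^3$ whose
contraction with $ds\wedge dt\wedge du$ is $\omega_L$. Write
\[
\vv_L(\vx)=\sum_{\vn\in\bz^3}\vc_\vn e^{i\vn\cdot\vx},\qquad
\vc_\vn=\va_\vn+i\vb_\vn,\qquad
\varphi(\vx)=\frac1{8\pi^3}\sum_{\vn\ne\zero}\frac{e^{i\vn\cdot\vx}}{|\vn|^2},
\]
with $\va_\vn$ and $\vb_\vn$ real. Thus $\varphi$ is the fundamental solution of
the Laplacian $d\delta+\delta d$ on $T^3$, where $\delta$ is the codifferential.

\begin{theorem}[\cite{DGKMSV}]\label{thm:B}
If $p=q=r=0$, then
\begin{align}
\mu(L)\ &=\ \frac12\int_{T^3}\delta(\varphi*\omega_L)\wedge\omega_L \tag{1}\\
&=\ \frac12\int_{T^3\times T^3}\big(\vv_L(\vx)\times\vv_L(\vy)\big)\cdot
\nabla_\vy\varphi(\vx-\vy)\,d\vx\,d\vy \tag{2}\\
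&=\ 8\pi^3\sum_{\vn\ne\zero}(\va_\vn\times\vb_\vn)\cdot\vn/|\vn|^2. \tag{3}
\end{align}
\end{theorem}

\topic{Background and earlier proofs}

\textbf{The topological proof.} In \cite{DGKMSV}, Theorem~\ref{thm:A} is proved
by induction on delta moves, using a theorem of Murakami and
Nakanishi~\cite{MN} and the formula of Mellor and Melvin~\cite{MM} for $\mu$.
Both the base case and the inductive step rest on the ``bicycle theorem,'' which
describes a framed fiber of a map homotopic to $g_L$ when $L$ is generic with
respect to an open book. The Euclidean version in \cite{PartII} is deduced from
this spherical one.

\textbf{The algebraic proof.} Closest to the present paper is a second argument
by the same authors, sketched in \cite[Section~5]{Announcement} and
\cite[Section~7]{DGKMSV}. The idea of working in the fundamental group of the
space of maps $T^2\to S^2$ comes from there. They compare it with the string
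link group of Habegger and Lin~\cite{HL}. This calls for presentations of both
groups, homomorphisms between them that are compatible with closing up, and the
values of these homomorphisms on generators. The fundamental group in question
was studied by Fox~\cite{Fox} and Hansen~\cite{Hansen} and determined by Larmore
and Thomas~\cite{LT}; Kallel, Sati and Schreiber~\cite{KSS} give a recent short
treatment. We prove the part that we need.

\textbf{Brunnian links.} Koschorke~\cite{Koschorke} obtained the case $p=q=r=0$
up to sign, as part of a theorem on homotopy Brunnian links with any number of
components. Cohen, Komendarczyk and Shonkwiler~\cite{CKS} reproved his theorem
by means of a homomorphism from a reduced free group, which records the last
strand of a string link, to a torus homotopy group. Our homomorphism is an
analogue of theirs in which the fixed components may be knotted and linked.
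Regarding one component as an element of the group of the others goes back to
Milnor~\cite{Milnor54}.

\textbf{What is saved.} The homomorphism used here is induced by a continuous
map on the link complement, so there are no relations to verify and no special
position for the link. Its values on generators matter only up to even powers of
$c$, and to that accuracy they are forced by symmetry. Delta moves, string
links, model links and the bicycle theorem all drop out, and Milnor's
classification is not used. The only framed bordism calculation concerns a
single crossing of two coordinate circles.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The Milnor $\mu$-invariant}\label{sec:milnor}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We need only the definition, from \cite{Milnor57}. Let $G=\pi_1(S^3-L)$ and
$G_3=[[G,G],G]$. Based meridians $\mx$, $\my$, $\mz$ of $X$, $Y$, $Z$ generate
$G/G_3$, so a based longitude $\ell$ of $Z$ is equal modulo $G_3$ to a word $w$
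in $\mx^{\pm1}$, $\my^{\pm1}$, $\mz^{\pm1}$. Abelianizing shows that the
exponent sums of $\mx$ and $\my$ in $w$ are $q$ and $p$, respectively. Put
\[
m(w)\ =\ \sum\varepsilon\varepsilon',
\]
summed over all pairs consisting of a letter $\mx^{\varepsilon}$ of $w$ and a
letter $\my^{\varepsilon'}$ anywhere to its right, with
$\varepsilon,\varepsilon'=\pm1$. Then $\mu(L)$ is the class of $m(w)$ modulo
$\gcd(p,q,r)$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The Pontryagin $\nu$-invariant}\label{sec:pontryagin}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\topic{Definition and symmetry}

The preimage of a regular value of a smooth map $T^3\to S^2$ is a framed link,
oriented so that the framing followed by the tangent vector is positive. By the
Pontryagin--Thom construction \cite[\S7]{Milnor65}, this identifies homotopy
classes of maps with framed bordism classes of framed links. To \term{add $n$
twists} to a framed link is to adjoin a small unknot with framing $n$, lying in
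a ball that misses the link. Band sums show that this operation is additive in
$n$, and that up to framed bordism it is the same as putting $n$ right-handed
twists into the framing of any one strand.

Choose three disjoint circles in $T^3$, parallel to the $s$-, $t$- and $u$-axes.
The \term{base link} $\bl_{pqr}$ consists of $p$, $q$ and $r$ nearby parallel
copies of these circles, with translation-invariant framings. A negative number
of copies means that the orientation is reversed. The choice of circles does not
matter. Indeed, disjointness says that the $s$- and $t$-circles have different
$u$-coordinates, and similarly for the other two pairs, and ordered pairs of
distinct points on a circle form a connected space.

In these terms the classification in \cite{Pontryagin} reads as follows; see
\cite{CRS} for a proof by framed links.

\begin{pontryagin}
The framed link of a map $f\colon T^3\to S^2$ with degrees $p$, $q$, $r$ is
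framed bordant to $\bl_{pqr}$ with $n$ twists added, for some $n\in\bz$. Two
values of $n$ give the same bordism class exactly when they are congruent modulo
$2\gcd(p,q,r)$.
\end{pontryagin}

The class of $n$ is $\nu(f)$, normalized as in \cite[Section~3]{DGKMSV}. The
modulus is even, so the parity of $\nu(f)$ is always defined. A cyclic
permutation of the coordinates of $T^3$ takes base links to base links. It
preserves orientation, and hence the sign of a twist. Therefore
\begin{equation}\label{eq:cyclic}
\text{$\nu(f)$ is unchanged when the variables of $f$ are permuted cyclically.}
\end{equation}

\topic{Loops of maps from the $2$-torus to the $2$-sphere}

Fix $r$. Let $P$ consist of $|r|$ points in a small disk $D$ of the $st$-torus
$T^2$, all with the same framing, whose sign is that of $r$. Let
$f_r\colon T^2\to S^2$ be the corresponding map of degree $r$, and set
\[
\Gamma\ =\ \pi_1\big(\Maps(T^2,S^2),f_r\big).
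\]
A loop $\gamma$, parametrized by $u$, is the same thing as a map
$\widehat\gamma\colon T^3\to S^2$, which we call its \term{closure}. Homotopies
of closures are free homotopies of loops, so two elements of $\Gamma$ have
homotopic closures if and only if they are conjugate.

By the Pontryagin--Thom construction relative to the boundary, elements of
$\Gamma$ are framed tangles in $T^2\times[0,2\pi]$ that meet each end in $P$, up
to framed bordism fixing the ends. We regard $u$ as height, so that in a product
the second factor is stacked above the first. The degrees of $\widehat\gamma$
have the form $p(\gamma)$, $q(\gamma)$, $r$. The first two are additive in
$\gamma$, since they count intersections of the tangle with annuli
$s=\text{const}$ and $t=\text{const}$ missing $D\times[0,2\pi]$.

The identity of $\Gamma$ is the vertical tangle $P\times[0,2\pi]$. Define three
more elements by adjoining one circle to it, away from $D\times[0,2\pi]$:
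\begin{itemize}
\item for $a$, a circle in the $s$-direction with translation-invariant framing;
\item for $b$, a circle in the $t$-direction with translation-invariant framing;
\item for $c$, a small unknot with framing $+1$.
\end{itemize}
Reversing the circles in $a$ and $b$ gives $a^{-1}$ and $b^{-1}$, since opposite
parallel circles cancel along a framed annulus. Multiplication by $c^n$ adds $n$
twists.

\begin{proposition}\label{prop:group}
\leavevmode
\begin{enumerate}
\item[(a)] The element $c$ is central, and $ba=abc^2$.
\item[(b)] Every $\gamma\in\Gamma$ can be written as $a^pb^qc^n$ with
$p=p(\gamma)$ and $q=q(\gamma)$. For any such expression,
$\nu(\widehat\gamma)\equiv n\pmod{2\gcd(p,q,r)}$.
\item[(c)] All commutators in $\Gamma$ are central, and
$\gamma\mapsto\nu(\widehat\gamma)\bmod 2$ is a homomorphism $\Gamma\to\bz_2$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) A small unknot can be carried from bottom to top through the complement of
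any tangle, so $c$ is central.

Look down on $ab$ and $ba$ from above. In each, the two horizontal circles cross
once, and are framed by the vertical field $\partial_u$. In $ba$ the $s$-circle
passes over the $t$-circle, so the crossing is positive. In $ab$ it is negative.
Let $e\in\Gamma$ be given by the oriented smoothing of this crossing, again
framed by $\partial_u$. It is the same element in both cases.

Near the crossing, perform a saddle move along a band that joins the incoming
arm of the $t$-circle to the outgoing arm of the $s$-circle, lying as a graph
over part of the quadrant between them. The field $\partial_u$ is transverse to
the band, so this is a framed bordism. (The move is standard, and is also used
in \cite[Section~3]{DGKMSV}.) The result is the diagram of $e$ with one curl,
whose crossing is the original one. Pulling a curl straight leaves a twist of
the same sign in the framing. Hence $ba=ec$ and $ab=ec^{-1}$.

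(b) The closure of $a^pb^qc^n$ is represented by $\bl_{pqr}$ with $n$ twists
added, which proves the second assertion. For the first, the closure of
$(a^pb^q)^{-1}\gamma$ has degrees $0$, $0$, $r$. By Pontryagin's theorem it is
homotopic to the closure of some $c^n$. So $(a^pb^q)^{-1}\gamma$ is conjugate to
the central element $c^n$, and therefore equals it.

(c) By (a),
\[
(a^pb^qc^n)(a^{p'}b^{q'}c^{n'})\ =\ a^{p+p'}b^{q+q'}c^{\,n+n'+2qp'},
\]
and both statements follow from (b).
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The degrees and the parity of the characteristic map}\label{sec:char}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Multiplying out the definition of $F$ gives
\[
F(x,y,z)\ =\ \im(y\bar x+z\bar y+x\bar z).
\]
Thus $F$ is unchanged when $x$, $y$ and $z$ are multiplied on the right by the
same unit quaternion. It is also cyclically symmetric, so that
\begin{equation}\label{eq:symmetry}
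g_{Y\cup Z\cup X}(t,u,s)\ =\ g_{X\cup Y\cup Z}(s,t,u).
\end{equation}

\topic{Proof of the first statement in Theorem~\ref{thm:A}}

By \eqref{eq:symmetry}, it suffices to show that $g_L$ has degree $\lk(X,Y)$ on
the torus $u=0$. After a right multiplication, which is a rotation of $S^3$, we
may assume that $z(0)=-1$. Let
\[
\xi=\frac{\im x}{1+\re x}\qquad\text{and}\qquad\eta=\frac{\im y}{1+\re y}
\]
be the images of $x=x(s)$ and $y=y(t)$ under stereographic projection from $-1$,
which preserves orientation. Then $1+x$ and $1+y$ are positive multiples of
$1+\xi$ and $1+\eta$, so $F(x,y,-1)$ is a positive multiple of
\[
\im\big((1+\eta)(1-\xi)\big)\ =\ (\eta-\xi)+\xi\times\eta.
\]
The second term is orthogonal to the first, and the first is nonzero. Shrinking
the second term to zero therefore deforms $g_L(s,t,0)$ to the Gauss map
$(\eta-\xi)/|\eta-\xi|$, whose degree is $\lk(X,Y)$. \qed

\topic{Letting the third component vary}

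Fix $X$ and $Y$, with linking number $r$, and define
\[
\Phi\colon S^3-(X\cup Y)\longrightarrow\Maps(T^2,S^2),\qquad
\Phi(z)(s,t)\ =\ \frac{F(x(s),y(t),z)}{|F(x(s),y(t),z)|}.
\]
Choose a basepoint $z_0$. We have just seen that $\Phi(z_0)$ has degree $r$, so
by Hopf's degree theorem there is a path from it to $f_r$. Using any such path
to change basepoints, $\Phi$ induces a homomorphism
\[
\rho\colon\pi_1\big(S^3-(X\cup Y),z_0\big)\longrightarrow\Gamma.
\]
The restriction of $\Phi$ to a knot $K$ in the complement of $X\cup Y$ is, by
definition, the characteristic map of $X\cup Y\cup K$. Consequently
\begin{equation}\label{eq:closure}
\widehat{\rho(\kappa)}\ \simeq\ g_{X\cup Y\cup K}
\quad\text{whenever the loop $\kappa$ is freely homotopic to $K$.}
\end{equation}

\begin{parity}
For every three-component link $L$, the invariant $\nu(g_L)$ is even.
\end{parity}

\begin{proof}
By Proposition~\ref{prop:group}(c), the parity of $\nu(\widehat{\rho(\kappa)})$
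is a homomorphism in $\kappa$. It therefore depends only on the homology class
of $\kappa$ in $S^3-(X\cup Y)$. There $Z$ is homologous to $qM_X+pM_Y$, where
$M_X$ and $M_Y$ are small meridian circles of $X$ and $Y$. So
\eqref{eq:closure} gives
\begin{equation}\label{eq:linear}
\nu(g_L)\ \equiv\ q\,\nu(g_{X\cup Y\cup M_X})+p\,\nu(g_{X\cup Y\cup M_Y})
\pmod 2.
\end{equation}

Call a link \emph{odd} if its characteristic map has odd $\nu$. Suppose that odd
links exist, and choose one, $L$, for which as many as possible of $p$, $q$, $r$
are zero. By \eqref{eq:linear}, $p$ and $q$ are not both zero, and one of the
two links on the right is odd. That link has linking numbers $(0,1,r)$ or
$(1,0,r)$, so by the choice of $L$ at least one of $p$ and $q$ is zero. Thus
exactly one of $p$ and $q$ is zero.

By \eqref{eq:cyclic} and \eqref{eq:symmetry}, the cyclic reorderings of $L$ are
also odd, and the same reasoning applies to them. So each of the pairs $(p,q)$,
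$(q,r)$ and $(r,p)$ contains exactly one zero, for a total of three. But each of
$p$, $q$, $r$ occurs in two pairs, so the total is even. This is a
contradiction.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of Theorem~\ref{thm:A}}\label{sec:A}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

It remains to compute $\nu(g_L)$. We use the notation of
Section~\ref{sec:milnor}, with the basepoint $z_0$ off $L$, and write $\rho$
also for the composite
\[
G\ \longrightarrow\ \pi_1\big(S^3-(X\cup Y)\big)\ \longrightarrow\ \Gamma.
\]
It kills $\mz$, which is null-homotopic in the complement of $X\cup Y$, and it
kills $G_3$ by Proposition~\ref{prop:group}(c).

By \eqref{eq:closure}, the closures of $\rho(\mx)$ and $\rho(\my)$ are homotopic
to the characteristic maps of $X\cup Y\cup M_X$ and $X\cup Y\cup M_Y$. Their
degrees are therefore $(0,1,r)$ and $(1,0,r)$, and their $\nu$-invariants are
even by the Parity Lemma. Proposition~\ref{prop:group}(b) gives
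\[
\rho(\mx)=b\,c^{2k}\qquad\text{and}\qquad\rho(\my)=a\,c^{2k'}
\]
for some integers $k$ and $k'$.

Substitute these values into the word $w$ for the longitude $\ell$. The central
factors collect to $c^{2kq+2k'p}$. In what remains, move every $a^{\pm1}$ to the
left of every $b^{\pm1}$, using the relation
\[
b^{\varepsilon}a^{\varepsilon'}\ =\
a^{\varepsilon'}b^{\varepsilon}\,c^{2\varepsilon\varepsilon'}
\]
from Proposition~\ref{prop:group}(a). One interchange occurs for each pair
consisting of a letter $\mx^\varepsilon$ of $w$ and a later letter
$\my^{\varepsilon'}$, and these are the pairs counted by $m(w)$. Hence
\[
\rho(\ell)\ =\ a^p\,b^q\,c^{\,2m(w)+2kq+2k'p}.
\]
Since $\ell$ is freely homotopic to $Z$ in the complement of $X\cup Y$, the
closure of this element is homotopic to $g_L$. By
Proposition~\ref{prop:group}(b),
\[
\nu(g_L)\ \equiv\ 2m(w)+2kq+2k'p\ \equiv\ 2\mu(L)\pmod{2\gcd(p,q,r)},
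\]
as required. \qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of Theorem~\ref{thm:B}}\label{sec:B}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\topic{Formula (1)}

If a smooth map $f\colon T^3\to S^2$ has all three degrees zero, then
$f^*\omega=d\alpha$ for some $1$-form $\alpha$. Put
\[
W(f)\ =\ \int_{T^3}\alpha\wedge f^*\omega.
\]
This does not depend on $\alpha$, since the product of a closed form and an
exact form is exact. It is also a homotopy invariant. Indeed, for a smooth
homotopy $H$ we can write $H^*\omega=dA$ on $T^3\times[0,1]$, and apply Stokes'
theorem to $d(A\wedge H^*\omega)=H^*(\omega\wedge\omega)=0$.

Now let $p=q=r=0$. The base link is empty, so the framed link of $g_L$ is
bordant to a small unknot with framing $\nu(g_L)$. Thus $g_L$ is homotopic to a
smooth degree one map $T^3\to S^3$ followed by a smooth map
$h\colon S^3\to S^2$ of Hopf invariant $\nu(g_L)$. By Whitehead's
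formula~\cite{Whitehead}, the Hopf invariant of $h$ is
$\int_{S^3}\beta\wedge h^*\omega$ for any $\beta$ with $d\beta=h^*\omega$.
Pulling back to $T^3$ and applying Theorem~\ref{thm:A}, we get
\[
W(g_L)\ =\ \nu(g_L)\ =\ 2\mu(L).
\]
Since $\omega_L$ is exact, $\vc_\zero=\zero$ and $\varphi*\omega_L$ is closed.
Hence
\[
d\delta(\varphi*\omega_L)=(d\delta+\delta d)(\varphi*\omega_L)=\omega_L,
\]
and the choice $\alpha=\delta(\varphi*\omega_L)$ gives (1).

\topic{Formulas (2) and (3)}

The vector field dual to this $\alpha$ is
$\mathbf A=\nabla\times(\varphi*\vv_L)$, so (1) says that
$2\mu(L)=\int_{T^3}\mathbf A\cdot\vv_L\,d\vx$. The gradient of $\varphi$ is
integrable, its only singularity being of order $|\vx|^{-2}$, and
\[
\mathbf A(\vx)\ =\ \int_{T^3}\vv_L(\vy)\times\nabla_\vy\varphi(\vx-\vy)\,d\vy
\ =\ \sum_{\vn\ne\zero}\frac{i\,\vn\times\vc_\vn}{|\vn|^2}\,e^{i\vn\cdot\vx}.
\]
The first expression gives (2). The second gives (3) by Parseval's identity,
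because $T^3$ has volume $8\pi^3$ and
$i(\vn\times\vc_\vn)\cdot\overline{\vc_\vn}=2(\va_\vn\times\vb_\vn)\cdot\vn$.
\qed

\end{document}
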